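\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\SNR}{\mathsf{SNR}}
\newcommand{\INR}{\mathsf{INR}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rc}{\mathcal{R}_{\mathrm{c}}}
\newcommand{\Pin}{P_{\mathrm{in}}}
\newcommand{\Po}{P_{\mathrm{o}}}
\newcommand{\Fi}{\mathsf{F}}
\newcommand{\Fo}{\overline{\mathsf{F}}}
\newcommand{\FG}{F^{\mathrm{G}}}
\newcommand{\FGo}{\overline{F}{}^{\mathrm{G}}}
\newcommand{\Vo}{\overline{V}}

\begin{document}

\title{A Short Proof of the Approximate Capacity Region\\ of the MAC-IC-MAC}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The MAC-IC-MAC is a pair of multiple-access channels (MACs), of arbitrary sizes, in each of which one transmitter is also heard by the other receiver. Pang and Varanasi showed that a single superposition coding scheme comes within two bits of the capacity region of the Gaussian MAC-IC-MAC, and obtained a corresponding gap for the semi-deterministic class. A short, self-contained proof of these results is given. The inner and outer bounds are each written as one inequality, indexed by error patterns, in the message rates and two common rates of arbitrary sign. Achievability is a single count of wrong codewords. The converse is a single chain of inequalities, in which the common rate of a cell is the information that the given code leaks into the other cell. The two bounds are then compared term by term. The argument needs no redundancy analysis and no change of coding distribution, and it lowers the gap of the single Gaussian scheme from two bits to one.
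\end{abstract}

\section{Introduction}

When two uplink cells share a band, most users reach only their own base station, while a user near the cell boundary reaches both. The MAC-IC-MAC of Pang and Varanasi \cite{PV} models this situation with one boundary user per cell. It contains both the MAC and the two-user interference channel (IC). The main result of \cite{PV} is an explicit polytope that contains the Gaussian capacity region and is reached to within two bits per user by one fixed coding distribution \cite[Theorems 6--8]{PV}. An analogous result is given for semi-deterministic channels \cite[Theorems 3--5]{PV}.

The proof in \cite{PV} removes the common rates from the inner bound by two rounds of Fourier--Motzkin elimination. This leaves nine classes of inequalities, whereas the converse, assembled from four genie-aided bounds per cell, has seven. The two surplus classes are then dealt with three times: by a change of coding distribution, by a gap lemma for semi-deterministic channels, and by another for Gaussian channels. In this paper the common rates are kept on both sides of the comparison, and the surplus classes never arise. The results are as follows.

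\subsubsection*{1) An inner bound with no sign constraints}
A message set of size $\lceil 2^{nR}\rceil$ contains at most $2^{nR}$ \emph{wrong} messages, even when $R$ is negative. Counting in this way gives a coding theorem in which no rate has to be non-negative (Theorem~\ref{thm:inner}). In particular, the seven-class region is achievable with its own coding distribution, a point left open in \cite[Remark 8]{PV}.

\subsubsection*{2) An outer bound of the same form}
Given any reliable code, we take as the common rate of a cell the normalized mutual information between its interfering codeword and the interference that this codeword causes. Fano's inequality then gives the inequality of the inner bound, with a slightly larger right-hand side (Lemma~\ref{lem:converse}). The semi-deterministic gap follows at once (Theorem~\ref{thm:sdgap}).

\subsubsection*{3) A one-bit gap for the Gaussian MAC-IC-MAC}
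With the coding distribution and the outer polytope of \cite{PV}, the two right-hand sides differ by at most one bit. This proves our main result, Theorem~\ref{thm:main}, which contains the two-bit theorem of \cite{PV}.

\subsection{Related Previous Works}

The coding scheme is the rate splitting of Han and Kobayashi \cite{HK}, in the superposition form of Chong \emph{et al.} \cite{CMG}, with the power split of Etkin \emph{et al.} \cite{ETW}. The genie, the entropy calculation in the converse, and the use of the genie's law as a cloud distribution are due to Telatar and Tse \cite{TT}, who built on El Gamal and Costa \cite{EC}. These were extended to the MAC-IC-MAC in \cite{PV}, from which we take all the set functions. In \cite{TT,PV} the multi-letter terms of the converse are cancelled by adding inequalities. Here they are retained as rates.

The work closest in method is that of Raja \emph{et al.} \cite{RPV} on the two-user compound IC. They already allow the split rates to be negative, and they obtain a one-bit gap with a single Gaussian distribution. Thus the idea of signed split rates, and the case of one user per cell of the sharper gap, are theirs. They justify signed rates by a separate lemma that compares two projected regions, and their outer bound is built from the support function of the inner bound. We need neither step: the signs are absorbed in the count, and the converse exhibits the common rates directly. Other treatments of the surplus inequalities switch among several coding distributions \cite{CMG,KV,ZY}.

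Only textbook facts \cite{EK} are assumed below, such as Fano's inequality and the maximum entropy property of the Gaussian law. No result of \cite{PV} or of the other works above is used.

\subsection{Notations}

For a cell $i\in\{1,2\}$, the other cell is $i'$. The users of cell $i$ form the set $\Theta_i=\{i.1,\dots,i.K_i\}$, and user $i.1$ is the interferer. The symbols $\Omega$ and $\Omega_i$ stand for non-empty subsets of $\Theta_i$, and $\Upsilon_i$ for a subset containing $i.1$. We write $\bar\Omega=\Theta_i\setminus\Omega$, $X_\Omega=(X_{i.j})_{i.j\in\Omega}$ and $R(\Omega)=\sum_{i.j\in\Omega}R_{i.j}$.

For $R\in\mathbb{R}^{K_1+K_2}$, the tuple $R^+$ is the coordinatewise positive part. For $\delta=(\delta_1,\delta_2)$, the tuple $R-\delta$ has coordinates $R_{i.j}-\delta_i$; a scalar is subtracted from every coordinate. For a random variable $Z$, $[Z]_1$ is $Z$ and $[Z]_0$ is a constant. Logarithms are to base 2. In the Gaussian model, $H$ denotes differential entropy.

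Section~\ref{sec:models} defines the channels, Section~\ref{sec:results} presents the results, and Section~\ref{sec:concl} concludes. Three proofs are placed in the appendices.

\section{Channel Models and Problem Formulation}\label{sec:models}

\subsection{Discrete Memoryless MAC-IC-MAC}

The discrete memoryless (DM) channel has finite alphabets and transition law
$p(y_1|x_{\Theta_1},x_{2.1})\,p(y_2|x_{\Theta_2},x_{1.1})$.
In a code of length $n$, transmitter $i.j$ encodes a message that is uniform over $N_{i.j}$ values and independent of all other messages. Receiver $i$ estimates the messages of cell $i$. The capacity region $\mathcal C$ is the closed set of tuples $R\ge0$ for which some sequence of codes has vanishing error probability and $\liminf\frac1n\log N_{i.j}\ge R_{i.j}$ for all $i.j$.

\subsection{Semi-Deterministic MAC-IC-MAC}

Here the interference $S_i$ is the output of a memoryless channel $p(s_i|x_{i.1})$, and
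\[
Y_i=\phi_i(X_{\Theta_i},S_{i'}),
\]
where $\phi_i(x_{\Theta_i},\cdot)$ is one-to-one for every $x_{\Theta_i}$. The capacity region is denoted by $\mathcal C^{\rm sd}$.

\subsection{Gaussian MAC-IC-MAC}

The Gaussian channel has the same structure, with complex alphabets:
\[
Y_i=\sum_{j=1}^{K_i}h_{i.j}X_{i.j}+S_{i'},\qquad S_{i'}=\gamma_{i'}X_{i'.1}+Z_i,\qquad Z_i\sim\mathcal{CN}(0,1).
\]
Every codeword of user $i.j$ has average power at most $P_{i.j}$. Put $\SNR_{i.j}=|h_{i.j}|^2P_{i.j}$ and $\INR_i=|\gamma_i|^2P_{i.1}$, so that $\INR_i$ measures the interference \emph{caused by} cell $i$. The capacity region is denoted by $\mathcal C^{\rm G}$.

\section{Results}\label{sec:results}

Section~\ref{sec:generic} introduces the region in terms of which every bound is stated. Sections~\ref{sec:dm}--\ref{sec:gauss} treat the three channel models in turn.

\subsection{A Generic Region}\label{sec:generic}

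\begin{defn}
A \emph{pattern} of cell $i$ is a triple $\tau=(\Omega,s,t)$ with $\emptyset\ne\Omega\subseteq\Theta_i$ and $s,t\in\{0,1\}$, where $s=1$ is allowed only if $i.1\in\Omega$. Let $F$ be a real function on the patterns of both cells. The region $\cL(F)$ consists of all $R\in\mathbb R^{K_1+K_2}$ for which there are $r_1,r_2\in\mathbb R$ such that
\begin{equation}\label{eq:L}
R(\Omega)-s\,r_i+t\,r_{i'}\le F(\tau)
\end{equation}
for $i=1,2$ and every pattern $\tau=(\Omega,s,t)$ of cell $i$.
\end{defn}

In the coding scheme, $r_i$ is the common rate of cell $i$ and $\Omega$ is the set of wrongly decoded messages. The value $s=1$ means that the message of user $i.1$ is wrong but its common part is right. The value $t=1$ means that the common part of user $i'.1$ is wrong.

All gaps will come from one observation. Suppose that $\delta_i\ge0$ and that $\overline F(\tau)-F(\tau)\le\delta_i$ on the patterns of cell $i$. Since $\Omega$ is non-empty, we may keep the same $r_1,r_2$ and conclude that
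\begin{equation}\label{eq:shift}
R\in\cL(\overline F)\quad\Longrightarrow\quad R-\delta\in\cL(F).
\end{equation}

To identify $\cL(F)$ with the explicit regions of \cite{PV}, write
\[
A_{\Upsilon}=F(\Upsilon,1,0),\quad B_\Omega=F(\Omega,0,0),\quad E_\Upsilon=F(\Upsilon,1,1),\quad G_\Omega=F(\Omega,0,1).
\]
The next lemma is a small case of the standard fact that a system of difference constraints is solvable exactly when it has no negative cycle.

\begin{lem}\label{lem:seven}
$R\in\cL(F)$ if and only if, for $i=1,2$ and all choices of the subsets,
\begin{align}
R(\Omega_i)&\le B_{\Omega_i},\label{eq:c1}\\
R(\Upsilon_i)+R(\Omega_{i'})&\le A_{\Upsilon_i}+G_{\Omega_{i'}},\label{eq:c2}\\
R(\Upsilon_1)+R(\Upsilon_2)&\le E_{\Upsilon_1}+E_{\Upsilon_2},\label{eq:c3}\\
R(\Upsilon_i)+R(\Omega_i)+R(\Upsilon_{i'})&\le A_{\Upsilon_i}+G_{\Omega_i}+E_{\Upsilon_{i'}}.\label{eq:c4}
\end{align}
\end{lem}

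\begin{IEEEproof}
Let $a_i=\min_{\Upsilon_i}\{A_{\Upsilon_i}-R(\Upsilon_i)\}$, and define $e_i$ and $g_i$ in the same way from $E$ and $G$. Then \eqref{eq:L} consists of \eqref{eq:c1} together with
\[
-r_i\le a_i,\qquad r_{i'}\le g_i,\qquad r_{i'}-r_i\le e_i,
\]
while \eqref{eq:c2}--\eqref{eq:c4} read $a_i+g_{i'}\ge0$, $e_1+e_2\ge0$ and $a_i+g_i+e_{i'}\ge0$. The latter follow from the former by addition. Conversely, take $r_i=\min\{g_{i'},\,g_i+e_{i'}\}$. Then $-a_i\le r_i\le g_{i'}$, and $r_i+e_i\ge\min\{g_{i'}+e_i,\,g_i\}=r_{i'}$.
\end{IEEEproof}

\begin{defn}
Let $\Rc(F)=\cL(F)\cap\mathbb R_+^{K_1+K_2}$. Let $\mathcal R(F)$ be the part of $\Rc(F)$ on which, in addition,
\begin{equation}\label{eq:extra}
R(\Upsilon_i)\le A_{\Upsilon_i}+E_{\Upsilon_{i'}}\qquad\text{for all }i,\Upsilon_i,\Upsilon_{i'}.
\end{equation}
\end{defn}

By Lemma~\ref{lem:seven}, these are the seven-class (compact) and nine-class polytopes of \cite{PV}.

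\subsection{Inner Bound for the DM MAC-IC-MAC}\label{sec:dm}

\begin{defn}\label{def:inner}
A \emph{coding distribution} $\Pin$ is a law of the form
\[
p(q)\prod_{i=1}^2\Big(p(u_i|q)\,p(x_{i.1}|u_i,q)\prod_{j=2}^{K_i}p(x_{i.j}|q)\Big).
\]
For a pattern $\tau=(\Omega,s,t)$ of cell $i$, put
\[
W_i=(Q,U_i,X_{\Theta_i},U_{i'}),\qquad
V_\tau=(Q,X_{\bar\Omega},[U_i]_s,[U_{i'}]_{1-t}),\qquad
\Fi(\tau)=I(W_i;Y_i|V_\tau).
\]
\end{defn}

Given $(Q,X_{i.1})$, the variable $U_i$ is independent of all the others. Hence the four parts of $\Fi$ are the inner set functions $\mathsf A,\mathsf B,\mathsf E,\mathsf G$ of \cite{PV}. We say that $\Pin$ \emph{achieves} a tuple if that tuple is a limit of rates attained by superposition codes drawn from $\Pin$.

\begin{thm}\label{thm:inner}
If $R\in\cL(\Fi)$, then $\Pin$ achieves $R^+$. In particular, $\mathcal R(\Fi)\subseteq\Rc(\Fi)\subseteq\mathcal C$.
\end{thm}

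\begin{IEEEproof}
Up to an arbitrarily small slack in the exponents, there are at most $2^{n(R(\Omega)-sr_i+tr_{i'})}$ wrong candidates with pattern $\tau$, whatever the signs of the rates, and each is accepted with probability at most $2^{-n\Fi(\tau)}$. The full proof is in Appendix~\ref{app:inner}.
\end{IEEEproof}

\begin{rem}
In \cite[Theorem 2]{PV}, the compact region is shown to be achievable by proving that the unions of $\mathcal R(\Fi)$ and of $\Rc(\Fi)$ over $\Pin$ coincide. Theorem~\ref{thm:inner} makes that identity unnecessary, and we do not reprove it.
\end{rem}

\subsection{Bounds for the Semi-Deterministic MAC-IC-MAC}\label{sec:sd}

\subsubsection{Outer bound}
The next definition and lemma apply to the Gaussian channel as well.

\begin{defn}
An \emph{input distribution} $\Po$ is a law of $(Q,X_{\Theta_1},X_{\Theta_2})$ in which $Q$ is finite and the inputs are independent given $Q$. In the Gaussian case we also require $\mathbb E|X_{i.j}|^2\le P_{i.j}$. Let $T_i$ be the output of a second, independent use of the channel $p(s_i|x_{i.1})$. For a pattern $\tau=(\Omega,s,t)$ of cell $i$, put
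\[
\Vo_\tau=(X_{\bar\Omega},[T_i]_s,[X_{i'.1}]_{1-t}),\qquad
\Fo(\tau)=H(Y_i|\Vo_\tau,Q)-H(S_{i'}|X_{i'.1},Q).
\]
\end{defn}

\begin{lem}\label{lem:converse}
Let $R$ lie in the capacity region of a semi-deterministic or Gaussian MAC-IC-MAC. Then there are numbers $\epsilon_n\to0$ and input distributions, with functions $\Fo_n$, such that $R-\epsilon_n\in\cL(\Fo_n)$.
\end{lem}

\begin{IEEEproof}
Take a reliable sequence of codes for $R$. For the code of length $n$, define
\begin{equation}\label{eq:leak}
r_i=\tfrac1n I(X_{i.1}^n;S_i^n)=\tfrac1n I(X_{i.1}^n;T_i^n).
\end{equation}
Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else. The inputs at time $Q$ define an input distribution; call its function $\Fo_n$. For every pattern $\tau$ of cell $i$, with $0\le\epsilon_n\to0$,
\begin{align*}
nR(\Omega)-n\epsilon_n
&\overset{(a)}{\le} I(X_\Omega^n;\Vo_\tau^n,Y_i^n)\\
&= I(X_\Omega^n;\Vo_\tau^n)+H(Y_i^n|\Vo_\tau^n)-H(Y_i^n|\Vo_\tau^n,X_\Omega^n)\\
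&\overset{(b)}{=} s\,nr_i+H(Y_i^n|\Vo_\tau^n)-H(S_{i'}^n|X_{i'.1}^n)-t\,nr_{i'}\\
&\overset{(c)}{\le} s\,nr_i-t\,nr_{i'}+n\Fo_n(\tau).
\end{align*}
Step (a) is Fano's inequality.

In step (b), the codewords are independent, so only $T_i^n$ can contribute to the first term, which is therefore $s\,nr_i$. In the last term, $X_{\Theta_i}^n$ is known, so $Y_i^n$ may be replaced by $S_{i'}^n$; in the Gaussian case this is a translation. The pair $(X_{i'.1}^n,S_{i'}^n)$ is independent of $(X_{\Theta_i}^n,T_i^n)$. The last term is thus $H(S_{i'}^n|X_{i'.1}^n)$ if $t=0$, and $H(S_{i'}^n)=H(S_{i'}^n|X_{i'.1}^n)+nr_{i'}$ if $t=1$.

Step (c) uses $H(Y_i^n|\Vo_\tau^n)\le nH(Y_i|\Vo_\tau,Q)$ and, by memorylessness, $H(S_{i'}^n|X_{i'.1}^n)=nH(S_{i'}|X_{i'.1},Q)$.

Since $|\Omega|\ge1$, the tuple $R-\epsilon_n$ satisfies \eqref{eq:L} for $\Fo_n$.
\end{IEEEproof}

\begin{thm}\label{thm:sdouter}
$\mathcal C^{\rm sd}\subseteq\bigcup_{\Po}\Rc(\Fo)$.
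\end{thm}

\begin{IEEEproof}
The finite-dimensional vector $\Fo$ is the average over $Q$ of a continuous function of a product law on finite alphabets. Its possible values therefore form the convex hull of a compact set, which is compact. So a subsequence of the $\Fo_n$ in Lemma~\ref{lem:converse} converges to the function $\Fo$ of some $\Po$, and \eqref{eq:c1}--\eqref{eq:c4} pass to the limit.
\end{IEEEproof}

\subsubsection{Quantifiable gap}

\begin{thm}\label{thm:sdgap}
Given $\Po$, let $\Pin$ be the coding distribution obtained by setting $U_i=T_i$, and let
$\delta_i=I(X_{i'.1};S_{i'}|U_{i'},Q)$.
If $R\in\Rc(\Fo)$, then $R-\delta\in\cL(\Fi)$, and $\Pin$ achieves $(R-\delta)^+$.
\end{thm}

\begin{IEEEproof}
Injectivity and conditional independence give $H(Y_i|W_i)=H(S_{i'}|U_{i'},Q)$. Also $H(Y_i|\Vo_\tau,Q)\le H(Y_i|V_\tau)$. Indeed, for $t=1$ the two conditionings coincide. For $t=0$, adding $U_{i'}$ to the conditioning on the left changes nothing, since $X_{i'.1}$ is already there. Hence
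\[
\Fo(\tau)-\Fi(\tau)\le H(S_{i'}|U_{i'},Q)-H(S_{i'}|X_{i'.1},Q)=\delta_i .
\]
Apply \eqref{eq:shift} and Theorem~\ref{thm:inner}.
\end{IEEEproof}

The wording of \cite[Theorem 4]{PV} places the positive part $(R-\delta)^+$ in a polytope $\Rc(\Fi)$ with $U_i=T_i$. The proof there compares right-hand sides, which yields the signed statement above. The distinction is needed, as the following example shows.

\begin{example}
Let $K_1=K_2=1$, $S_2\equiv0$ and $Y_1=X_{1.1}\oplus S_2$ with $X_{1.1}$ binary. Let $Y_2=S_1$ be $X_{1.1}$ erased with probability $\frac12$. Then $R=(1,0)\in\mathcal C^{\rm sd}$ and $\delta_1=0$, so $(R-\delta)^+=(1,0)$. For every $\Po$, however, the choice $U_i=T_i$ gives
\[
\mathsf A_{\{1.1\}}+\mathsf G_{\{2.1\}}=H(X_{1.1}|U_1,Q)+I(U_1;S_1|Q)=\big(\tfrac12+\tfrac14\big)H(X_{1.1}|Q)<1 .
\]
So $(R-\delta)^+$ violates \eqref{eq:c2}, although it is achievable.
\end{example}

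\subsection{The Capacity Region of the Gaussian MAC-IC-MAC to Within One Bit}\label{sec:gauss}

\begin{defn}
Let $\mu_i=\min\{1,1/\INR_i\}$ and $\nu_i=1+\mu_{i'}\INR_{i'}\in[1,2]$. Let $\sigma_\Omega(\lambda)$ be the sum $\sum_{i.j\in\Omega}\SNR_{i.j}$ with the term $\SNR_{i.1}$, if present, multiplied by $\lambda$. For a pattern $\tau=(\Omega,s,t)$ of cell $i$, put
\begin{align}
\FG(\tau)&=\log\frac{\nu_i+\sigma_\Omega(\mu_i^{\,s})+t(1-\mu_{i'})\INR_{i'}}{\nu_i},\label{eq:FG}\\
\FGo(\tau)&=\log\Big(1+\sigma_\Omega\big((1+\INR_i)^{-s}\big)+t\,\INR_{i'}\Big).\label{eq:FGo}
\end{align}
\end{defn}

The polytopes $\mathcal R(\FG)$, $\Rc(\FG)$ and $\Rc(\FGo)$ are exactly the regions $\mathcal R_{\rm in}^{\rm G}$, $\mathcal R_{\rm c}^{\rm G}$ and $\mathcal R_{\rm o}^{\rm G}$ of \cite{PV}.

\subsubsection{Inner bound}
The \emph{universal scheme} of \cite{PV} uses the following coding distribution. The variable $Q$ is constant, and $X_{i.j}\sim\mathcal{CN}(0,P_{i.j})$. The input $X_{i.1}$ is the sum of $U_i\sim\mathcal{CN}(0,(1-\mu_i)P_{i.1})$ and an independent $\mathcal{CN}(0,\mu_iP_{i.1})$ variable. As usual for Gaussian codebooks, the powers are backed off by an arbitrarily small fraction.

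\begin{thm}\label{thm:ginner}
If $R\in\cL(\FG)$, then the universal scheme achieves $R^+$. In particular, $\mathcal R(\FG)\subseteq\Rc(\FG)\subseteq\mathcal C^{\rm G}$.
\end{thm}

\begin{IEEEproof}
The numerator and denominator in \eqref{eq:FG} are the conditional variances of $Y_i$ given $V_\tau$ and given $W_i$, so $\Fi=\FG$. The proof of Theorem~\ref{thm:inner} applies with densities, and only the power constraint remains to be met. Given $\epsilon>0$, multiply all powers by $1-\eta$, with $\eta>0$ so small that $\Fi$ changes by at most $\epsilon$. By \eqref{eq:shift}, $R-\epsilon$ lies in the resulting region. Let a transmitter send zero whenever its codeword exceeds the power limit. By the law of large numbers, this adds a vanishing term to the error probability. Finally let $\epsilon\to0$.
\end{IEEEproof}

\subsubsection{Outer bound}

\begin{thm}\label{thm:gouter}
$\mathcal C^{\rm G}\subseteq\Rc(\FGo)$.
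\end{thm}

\begin{IEEEproof}
Appendix~\ref{app:gouter} shows by a variance computation that $\Fo\le\FGo$ for every input distribution. Lemma~\ref{lem:converse} then gives $R-\epsilon_n\in\cL(\FGo)$ for $R\in\mathcal C^{\rm G}$, and $\cL(\FGo)$ is closed by Lemma~\ref{lem:seven}.
\end{IEEEproof}

\subsubsection{One-bit gap}

\begin{thm}\label{thm:main}
Let $\delta_i=\log\nu_i=\log(1+\min\{1,\INR_{i'}\})\le1$. For every $R\in\Rc(\FGo)$, and hence for every $R\in\mathcal C^{\rm G}$, we have $R-\delta\in\cL(\FG)$, and the universal scheme achieves $(R-\delta)^+$. Thus, for all $K_1,K_2$ and all channel parameters, the universal scheme is within one bit per user of the capacity region.
\end{thm}

\begin{IEEEproof}
We have $\mu_i\ge(1+\INR_i)^{-1}$ and $\nu_i+t(1-\mu_{i'})\INR_{i'}\ge1+t\,\INR_{i'}$. So the numerator in \eqref{eq:FG} is at least the argument of the logarithm in \eqref{eq:FGo}, that is, $\FGo(\tau)-\FG(\tau)\le\log\nu_i$. Apply \eqref{eq:shift} and Theorem~\ref{thm:ginner}.
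\end{IEEEproof}

\begin{rem}
Example 1 of \cite{PV} shows that $\mathcal R(\FG)$ can be strictly smaller than $\Rc(\FG)$. By Theorem~\ref{thm:ginner}, the universal scheme achieves the larger polytope all the same. This is where the second bit is saved.
\end{rem}

Theorems~\ref{thm:sdgap} and \ref{thm:main} already give smaller gaps to capacity than \cite[Theorems 5 and 8]{PV}. Those two theorems can also be read as statements about the nine-class polytope. For completeness we recover that reading as well.

\begin{cor}\label{cor:nine}
In the setting of Theorem~\ref{thm:sdgap}, $(R-\delta_1-\delta_2)^+\in\mathcal R(\Fi)$, where the scalar $\delta_1+\delta_2$ is subtracted from every rate. In the setting of Theorem~\ref{thm:main}, $(R-2)^+\in\mathcal R(\FG)$.
\end{cor}

\begin{IEEEproof}
See Appendix~\ref{app:nine}.
\end{IEEEproof}

\begin{rem}
Only Lemma~\ref{lem:seven} and Corollary~\ref{cor:nine} use the fact that there are two cells. Suppose that any number of Gaussian cells form a ring in which receiver $i$ hears transmitter $(i+1).1$. Define $\cL$ with one $r_i$ per cell and with $i'=i+1$. For $R$ in the capacity region, Lemma~\ref{lem:converse}, Appendix~\ref{app:gouter} and the comparison in Theorem~\ref{thm:main} give $R-\epsilon_n-\delta\in\cL(\FG)$ with unchanged proofs. Theorem~\ref{thm:ginner} and the limit $n\to\infty$ show that $(R-\delta)^+$ is achievable. The gap is therefore one bit for all channel gains. With one user per cell this is the cyclic IC, for which Zhou and Yu \cite{ZY} obtained a two-bit gap under weak interference.
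\end{rem}

\section{Conclusions}\label{sec:concl}

The approximate capacity theorems for the MAC-IC-MAC rest on the single inequality \eqref{eq:L}. It is sufficient for reliable communication when $r_i$ is the rate of the cloud centers. With a slightly larger right-hand side it is necessary, when $r_i$ is the leakage \eqref{eq:leak}. Comparing the two before the common rates are eliminated shortens the proof and reduces the Gaussian gap to one bit. The outer polytope is that of \cite{PV}, so the generalized degrees of freedom derived from it there are unchanged.

\appendices

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

Let $R,r_1,r_2$ satisfy \eqref{eq:L} for $\Fi$, and fix $\epsilon>0$. Put
\[
N_{i.j}=\lceil2^{n(R_{i.j}-\epsilon)}\rceil,\qquad L_i=\lceil2^{nr_i}\rceil .
\]
Then $\frac1n\log N_{i.j}\to(R_{i.j}-\epsilon)^+$. Whatever the signs of the rates,
\begin{equation}\label{eq:count}
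N_{i.j}-1\le2^{n(R_{i.j}-\epsilon)},\qquad L_i-1\le2^{nr_i}\le L_i .
\end{equation}

\subsection{The Achievable Scheme}

All draws below are made symbol by symbol, with fresh randomness for each sequence. Messages are numbered $m_{i.j}\in\{0,\dots,N_{i.j}-1\}$.

\begin{enumerate}
\item Draw $q^n$ from $p(q)$. For each cell, draw cloud centers $u_i^n(0),\dots,u_i^n(L_i-1)$ from $p(u_i|q)$.
\item The common part of $m_{i.1}$ is $\ell_i=m_{i.1}\bmod L_i$. Draw $x_{i.1}^n(m_{i.1})$ from $p(x_{i.1}|u_i,q)$, using the center $u_i^n(\ell_i)$. For $j\ge2$, draw $x_{i.j}^n(m_{i.j})$ from $p(x_{i.j}|q)$.
\item A \emph{candidate} at receiver $i$ is a pair $(\hat m_{\Theta_i},\hat\ell_{i'})$. It determines a sequence $\hat w^n$ of values of $W_i$, and hence a sequence $\hat v_\tau^n$ of values of $V_\tau$ for each $\tau$. Following Shannon's threshold decoder \cite{Sh}, accept the candidate if
\[
\Lambda_\tau=\prod_{k=1}^n\frac{p(y_{ik}|\hat w_k)}{p(y_{ik}|\hat v_{\tau k})}\ge2^{n(\Fi(\tau)-\epsilon/2)}
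\]
for every pattern $\tau$ of cell $i$, with $0/0=0$. The receiver outputs $\hat m_{\Theta_i}$ from any accepted candidate.
\end{enumerate}

\subsection{Error Analysis}

Fix the transmitted messages, and average over the codebook and the channel. For the true candidate, the pairs $(W_{ik},Y_{ik})$ are i.i.d.\ with the single-letter law. So $\frac1n\log\Lambda_\tau\to\Fi(\tau)$ in probability, and this candidate is accepted with probability tending to one.

Assign to each candidate with $\hat m_{\Theta_i}\ne m_{\Theta_i}$ a pattern $\tau=(\Omega,s,t)$ as follows. The set $\Omega$ lists its wrong messages. We put $s=1$ if $\hat m_{i.1}\ne m_{i.1}$ and $\hat m_{i.1}\equiv m_{i.1}\pmod{L_i}$, and $t=1$ if $\hat\ell_{i'}\ne\ell_{i'}$; otherwise these are $0$. At most $(N_{i.1}-1)/L_i$ other messages are congruent to $m_{i.1}$. By \eqref{eq:count} and \eqref{eq:L}, the number of candidates with pattern $\tau$ is therefore at most
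\[
L_i^{-s}\,(L_{i'}-1)^t\prod_{i.j\in\Omega}(N_{i.j}-1)
\le2^{n(R(\Omega)-\epsilon-sr_i+tr_{i'})}\le2^{n(\Fi(\tau)-\epsilon)},
\]
where $0^0=1$.

Such a candidate has the same $V_\tau^n$ as the true one, and given $V_\tau^n$ its remaining sequences are independent of $Y_i^n$. Indeed, they are all fresh draws, except for $U_i^n$ when $i.1\notin\Omega$. In that case $V_\tau^n$ contains $(Q^n,X_{i.1}^n)$, given which $U_i^n$ is independent of the other transmitted sequences and of $Y_i^n$. Consequently, given $\hat w^n$, the output has law $\prod_kp(y_{ik}|\hat v_{\tau k})$, and $\mathbb E\Lambda_\tau\le1$. By Markov's inequality, the candidate is accepted with probability at most $2^{-n(\Fi(\tau)-\epsilon/2)}$.

Each of the finitely many patterns thus contributes at most $2^{-n\epsilon/2}$ to the error probability. Hence some sequence of codebooks is reliable at the rates $(R-\epsilon)^+$. Letting $\epsilon\to0$ completes the proof.

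\section{Proof of Theorem~\ref{thm:gouter}}\label{app:gouter}

It remains to show that $\Fo(\tau)\le\FGo(\tau)$. Here $T_i=\gamma_iX_{i.1}+\tilde Z_i$, with $\tilde Z_i\sim\mathcal{CN}(0,1)$ independent of everything else. Put
\[
\kappa=\frac{h_{i.1}\gamma_i^*P_{i.1}}{1+\INR_i},\qquad
D=\sum_{i.j\in\Omega}h_{i.j}X_{i.j}-s\kappa T_i+t\gamma_{i'}X_{i'.1}+Z_i .
\]
Given $Q$, the inputs and noises are independent, and $\mathbb E\operatorname{Var}(X_{i.j}|Q)\le P_{i.j}$. When $s=1$, the term $h_{i.1}X_{i.1}-\kappa T_i$ contributes at most
\[
|h_{i.1}-\kappa\gamma_i|^2P_{i.1}+|\kappa|^2=\frac{\SNR_{i.1}}{1+\INR_i}
\]
to $\mathbb E\operatorname{Var}(D|Q)$. Adding the other terms gives $\mathbb E\operatorname{Var}(D|Q)\le2^{\FGo(\tau)}$ for both values of $s$. Since $Y_i-D$ is a function of $\Vo_\tau$, the Gaussian entropy bound and Jensen's inequality yield
\[
H(Y_i|\Vo_\tau,Q)\le H(D|Q)\le\log(\pi e)+\FGo(\tau).
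\]
Subtracting $H(S_{i'}|X_{i'.1},Q)=\log(\pi e)$ proves the claim.

\section{Proof of Corollary~\ref{cor:nine}}\label{app:nine}

In either model, write $F$ and $\overline F$ for the inner and outer functions. Let $J_i=I(X_{i.1};S_i|Q)$ in the semi-deterministic case and $J_i=\log(1+\INR_i)$ in the Gaussian case. Then
\[
\overline B_{\Upsilon_i}-\overline A_{\Upsilon_i}\le J_i\le\overline E_{\Upsilon_{i'}} .
\]
In the Gaussian case this is immediate from \eqref{eq:FGo}. In the semi-deterministic case, the left side equals $I(T_i;Y_i|X_{\bar\Upsilon_i},X_{i'.1},Q)\le I(T_i;X_{i.1}|Q)=J_i$. Conditioning further on $X_{\Theta_{i'}}$ gives $\overline E_{\Upsilon_{i'}}\ge H(S_i|Q)-H(S_i|X_{i.1},Q)=J_i$. Hence every $R\in\Rc(\overline F)$ also satisfies \eqref{eq:extra} for $\overline F$.

Fix $\Delta\ge\delta_1+\delta_2$ and let $\tilde R=(R-\Delta)^+$. Replacing $\overline F$ by $F$ lowers the right side of \eqref{eq:c4} by at most $2\Delta$, and every other right side by at most $\Delta$. All right sides remain non-negative. Replacing $R$ by $\tilde R$ either lowers a given sum $R(\cdot)$ by at least $\Delta$ or makes it zero. Therefore $\tilde R$ satisfies \eqref{eq:c1}--\eqref{eq:c3} and \eqref{eq:extra} for $F$. It also satisfies \eqref{eq:c4} whenever at least two of the three sums there are non-zero.

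Otherwise, either $\tilde R(\Upsilon_i)$ is the only non-zero sum, and \eqref{eq:c4} follows from \eqref{eq:extra}, or $\tilde R(\Upsilon_i)=0$. In the latter case \eqref{eq:c4} follows from \eqref{eq:c2} with the cells exchanged, because $A_{\Upsilon_{i'}}\le E_{\Upsilon_{i'}}$ by the chain rule. Thus $\tilde R\in\mathcal R(F)$. Taking $\Delta=\delta_1+\delta_2$ in the semi-deterministic case and $\Delta=2$ in the Gaussian case proves the corollary.

\end{document}
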